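# A short proof of the inviscid limit for third-order acoustic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Nikolić showed that solutions of the Moore–Gibson–Thompson equation, and of its nonlinear Westervelt and Kuznetsov versions, converge at a linear rate in the energy norm when the sound diffusivity tends to zero. We obtain all three results, with the underlying existence and uniqueness, from Duhamel's formula for the wave equation, one contraction, and one use of Gronwall's inequality. The gradient nonlinearity needs no higher-order energy estimate and is treated with less regular data than before.

## 1. Introduction

Sound in a thermally relaxing fluid is described by the equation

$$\tau u_{ttt}+u_{tt}-(\delta+\tau c^2)\Delta u_t-c^2\Delta u=\mathcal N(u),$$

with relaxation time $\tau>0$, sound speed $c>0$, and sound diffusivity $\delta\ge0$. The nonlinearity is of Westervelt or of Kuznetsov type:

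$$\mathcal N(u)=k(uu_{tt}+u_t^2)\qquad\text{or}\qquad \mathcal N(u)=\kappa u_tu_{tt}+\sigma\nabla u\cdot\nabla u_t .$$

The main result of Kaltenbacher and Nikolić [12] is that, for fixed $\tau$ and homogeneous Dirichlet conditions,

$$\|u^{(\delta)}-u^{(0)}\|_{\mathrm E}\le C\delta,\qquad \mathrm E=W^{2,\infty}(0,T;L^2(\Omega))\cap W^{1,\infty}(0,T;H_0^1(\Omega)).$$

They prove this separately for a linear equation with variable coefficients and for each nonlinearity [12, Theorems 3.2, 4.3, and 6.3]. Their argument uses two Galerkin constructions, four linear energy estimates, and two fixed-point arguments, each involving a strong and a weak norm.

We give one short argument for all three cases. With $b=\delta+\tau c^2$, we keep only the operator $\partial_t(\tau\partial_t^2-b\Delta)$ on the left and regard everything else, including $c^2\Delta u$, as a source. Then $u_t$ solves a wave equation, and $\tau u_{tt}-b\Delta u$ is a time integral of the source.

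The source terms without space derivatives lie in $H_0^1$. The other two, $c^2\Delta u$ and $\sigma\nabla u\cdot\nabla u_t$, need not. However, their time derivatives lie in $L^2$, which serves the wave equation equally well. For the gradient term this requires $\nabla u\in L^\infty$, and the time integral supplies that bound by propagating $\Delta u\in L^4$.

Section 2 introduces the models and discusses earlier work. Section 3 solves the principal part. In Section 4 we construct solutions with bounds independent of $\delta$; see Theorem 4.2. Section 5 contains the limit, Theorem 5.1, and recovers the three theorems of [12]. It also shows that an additional $H^3$ regularity assertion in [12], which we neither use nor reproduce, fails when $\sigma\neq0$.

## 2. The models and earlier work

We study the single problem

$$
\begin{aligned}
&\tau u_{ttt}+\alpha u_{tt}-(\delta+\tau c^2)\Delta u_t-c^2\Delta u-\mu u_t-\eta u\\
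&\qquad=f+k(uu_{tt}+u_t^2)+\kappa u_tu_{tt}+\sigma\nabla u\cdot\nabla u_t\quad\text{in }\Omega\times(0,T),\\
&u|_{\partial\Omega}=0,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2),
\end{aligned}\tag{2.1}
$$

where $k,\kappa,\sigma\in\mathbb R$ and $\alpha,\mu,\eta,f$ depend on $(x,t)$. For $k=\kappa=\sigma=0$ this is the generalized Moore–Gibson–Thompson (MGT) equation of [12]. For $\alpha=1$ and $\mu=\eta=f=0$ it contains the Jordan–Moore–Gibson–Thompson (JMGT) equation [8] in its Westervelt form ($\kappa=\sigma=0$) and its Kuznetsov form ($k=0$).

The linear theory goes back to [10, 14], where a combination of $u_t$ and $u$ is shown to solve a perturbed wave equation. Our two norms below are modeled on phase spaces of that theory. The connection with viscoelasticity, a wave equation with memory, is studied in [3]. For the JMGT–Westervelt equation see [1, 11], and for inviscid limits of a related Cauchy problem see [2].

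Apart from [12], two recent papers are closest to ours.

- Kaltenbacher's survey [9] treats the whole Westervelt nonlinearity as a source and contracts in a single norm, as we do. It refers to [12] for the inviscid limit, and to higher-order energy estimates for the Kuznetsov case.
- Qiu, Xu, Ye, and Zhou [16] split off the wave group, use Duhamel's formula, and control $\Delta u$ through $u_{tt}-b\Delta u$. They handle the gradient term in Sobolev algebras of high order, with nonlinearity coefficients vanishing on the boundary.

Trading space regularity of a source for time regularity is classical [15, §4.2], and time differentiation is used for the second-order Kuznetsov equation in [13]. The exponential weight in our contraction is Bielecki's device. The final step, an estimate of the difference of two solutions in a weaker norm, is that of [12]. Our contribution is the splitting of the source and the propagation of $\Delta u\in L^4$, which together put the three equations at one level of regularity. Theorem numbers quoted from [12] refer to its arXiv version.

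### 2.1. Notation and standard inequalities

We fix $\bar\delta>0$, let $\delta\in[0,\bar\delta]$, and write $\|\cdot\|$ and $\|\cdot\|_p$ for the norms of $L^2(\Omega)$ and $L^p(\Omega)$. Constants, including those implied by $\lesssim$, depend only on $\Omega,\tau,c,\bar\delta$.

**(A₁)** The set $\Omega\subset\mathbb R^d$, $d\le3$, is bounded, open, and either $C^{1,1}$ or convex.

The Dirichlet Laplacian then has domain $D=H^2(\Omega)\cap H_0^1(\Omega)$, and $\|v\|_{H^2}\lesssim\|\Delta v\|$ on $D$; see [5, Theorem 9.15, Lemma 9.17] and [6, Theorem 3.2.1.2]. By Sobolev's inequalities, for $v\in D$ and $w\in H_0^1$ we have $vw\in H_0^1$ and

$$\|v\|_\infty+\|\nabla v\|_4\lesssim\|\Delta v\|,\qquad \|w\|_4\lesssim\|\nabla w\|,\qquad \|\nabla(vw)\|\lesssim\|\Delta v\|\,\|\nabla w\|. \tag{2.2}$$

When $\sigma\ne0$ we also use the classical estimate

$$\|\nabla v\|_\infty\lesssim\|\Delta v\|_4\qquad(v\in D,\ \Delta v\in L^4). \tag{2.3}$$

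On $C^{1,1}$ domains it follows from the $W^{2,4}$ estimate in [5], cited above, and Morrey's inequality. On convex domains it follows from the Green function bounds in [4, 7], or directly as follows.

**Remark 2.1 (A barrier proof of (2.3) on convex domains).** Extend $g=-\Delta v$ by zero, and let $V$ and $V^+$ be the Newtonian potentials of $g$ and $|g|$. By Hölder's inequality, both are Lipschitz on $\mathbb R^d$ with a constant $L\lesssim\|g\|_4$.

Let $x^*$ be the reflection of $x$ in a supporting hyperplane at $y\in\partial\Omega$. The function $V^+(x)-V^+(x^*)$ is nonnegative on $\overline\Omega$ and has Laplacian $-|g|$ in $\Omega$. By the maximum principle it dominates $|v|$, so $|v(x)|\le2L|x-y|$.

Now $(v-V)(\cdot+h)-(v-V)$ is harmonic in $\Omega\cap(\Omega-h)$. On the boundary of that set, $x$ or $x+h$ lies on $\partial\Omega$, so the function is bounded there by $3L|h|$. The maximum principle gives $|v(x+h)-v(x)|\le4L|h|$.

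Set $q=2$ if $\sigma=0$ and $q=4$ otherwise. Let $D_q=\{v\in D:\Delta v\in L^q\}$, with norm $\|\Delta v\|_q$. We use two pointwise-in-time norms,

$$N_0[u]=\|u_{tt}\|+\|\nabla u_t\|+\|\Delta u\|,\qquad N_1[u]=\|\nabla u_{tt}\|+\|\Delta u_t\|+\|\Delta u\|_q,$$

and two spaces,

$$
\begin{aligned}
W&=W^{3,\infty}(0,T;L^2)\cap W^{2,\infty}(0,T;H_0^1)\cap W^{1,\infty}(0,T;D),\\
X&=C^2([0,T];H_0^1)\cap C^1([0,T];D)\cap C([0,T];D_q).
\end{aligned}
$$

The first is the solution space $X^{\mathrm W}$ of [12], and equations are understood in $L^2$ for almost every $t$. The second is a Banach space with norm $\sup_tN_1[u](t)$. Note that $\|u\|_{\mathrm E}\lesssim\sup_tN_0[u](t)$.

## 3. The principal part of the MGT equation

We first consider

$$\tau y_{ttt}-b\Delta y_t=h,\qquad (y,y_t,y_{tt})|_{t=0}=(u_0,u_1,u_2),\qquad b=\delta+\tau c^2, \tag{3.1}$$

under the following assumption.

**(A₂)** The data satisfy $(u_0,u_1,u_2)\in D_q\times D\times H_0^1$. We put $r=\|\Delta u_0\|_q+\|\Delta u_1\|+\|\nabla u_2\|$.

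**Proposition 3.1.** *Assume* (A₁) *and* (A₂)*, and let $h\in L^\infty(0,T;L^2)$. There is a constant $C_1\ge1$ with the following properties.*

*(i) If $y\in W$ solves (3.1) with zero initial data, then*

$$N_0[y](t)\le C_1\int_0^t\|h\|\,ds. \tag{3.2}$$

*In particular, (3.1) has at most one solution in $W$.*

*(ii) If $h=F+G$ with $F\in L^1(0,T;H_0^1)$ and $G\in W^{1,1}(0,T;L^2)\cap L^1(0,T;L^q)$, then (3.1) has a solution $y\in W\cap X$, and*

$$N_1[y](t)\le C_1\Big(r+\|G(0)\|+\int_0^t\big(\|\nabla F\|+\|G_t\|+\|G\|_q\big)\,ds\Big). \tag{3.3}$$

*Proof.* Let $\Lambda=(-\tfrac b\tau\Delta)^{1/2}$. Its domain is $H_0^1$, and $\|\Lambda v\|=\sqrt{b/\tau}\,\|\nabla v\|$. The group $e^{it\Lambda}$ is unitary on complex $L^2$ and commutes with $\Lambda$. Since $\tau c^2\le b\le\tau c^2+\bar\delta$, all constants below are uniform in $\delta$.

In terms of $z=y_{tt}+i\Lambda y_t$, equation (3.1) reads $z_t=i\Lambda z+h/\tau$. Hence

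$$z(t)=e^{it\Lambda}(u_2+i\Lambda u_1)+\frac1\tau\int_0^te^{i(t-s)\Lambda}h(s)\,ds. \tag{3.4}$$

Integrating (3.1) in time gives

$$b\Delta y(t)=b\Delta u_0+\tau\big(y_{tt}(t)-u_2\big)-\int_0^th(s)\,ds. \tag{3.5}$$

As $\|z\|^2=\|y_{tt}\|^2+\frac b\tau\|\nabla y_t\|^2$, taking $L^2$ norms in (3.4) and (3.5) proves (i).

For (ii), define $z$ by (3.4). Integration by parts in $s$ yields

$$\int_0^te^{i(t-s)\Lambda}G(s)\,ds=i\Lambda^{-1}\Big(G(t)-e^{it\Lambda}G(0)-\int_0^te^{i(t-s)\Lambda}G_t(s)\,ds\Big).$$

Therefore $z\in C([0,T];H_0^1)$, with

$$\|\Lambda z(t)\|\lesssim r+\|G(0)\|+\int_0^t\big(\|\nabla F\|+\|G_t\|\big)\,ds,$$

and $z_t=i\Lambda z+h/\tau\in L^\infty(0,T;L^2)$.

Put $y(t)=u_0+\int_0^t\Lambda^{-1}\operatorname{Im}z\,ds$. The imaginary part of the equation for $z$ says that $y_{tt}=\operatorname{Re}z$, and its real part is (3.1). Thus $y\in W$, and the bound on $\|\Lambda z\|$ controls $\|\nabla y_{tt}\|+\|\Delta y_t\|$. Finally, $H_0^1\hookrightarrow L^q$, so (3.5) shows that $\Delta y\in C([0,T];L^q)$ and bounds $\|\Delta y\|_q$ as required. ∎

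## 4. Uniform bounds for the full equation

We now return to (2.1) and make one more assumption.

**(A₃)** We have $1-\alpha\in L^\infty(0,T;D)$, $\ \mu,\eta\in L^\infty(0,T;H_0^1)$, and $f\in L^1(0,T;H_0^1)\cap L^\infty(0,T;L^2)$. The number $R\geq0$ satisfies $\|\Delta(1-\alpha)\|+\|\nabla\mu\|+\|\nabla\eta\|\le R$ for almost every $t$.

Put $\nu=|k|+|\kappa|+|\sigma|$. Problem (2.1) is (3.1) with $h=F(u)+G(u)$, where

$$
\begin{aligned}
F(u)&=f-u_{tt}+(1-\alpha+ku+\kappa u_t)u_{tt}+(\mu+ku_t)u_t+\eta u,\\
G(u)&=c^2\Delta u+\sigma\nabla u\cdot\nabla u_t .
\end{aligned}
$$

Neither map depends on $\delta$.

**Lemma 4.1.** *Assume* (A₁)–(A₃)*. If $u\in X$, then $F(u)$ and $G(u)$ satisfy the hypotheses of Proposition 3.1(ii). Moreover, there is a constant $C_2\ge1$ such that, with $w=u-v$ and*

$$\ell=1+R+\nu\big(N_1[u]+\|\Delta v_t\|+\|\nabla v_{tt}\|\big),$$

*the following bounds hold for almost every $t$. For $v\in W$,*

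$$\|F(u)-F(v)\|+\|G(u)-G(v)\|\le C_2\,\ell\,N_0[w], \tag{4.1}$$

*and for $v\in X$,*

$$\|\nabla(F(u)-F(v))\|+\|(G(u)-G(v))_t\|+\|G(u)-G(v)\|_q\le C_2\,\ell\,N_1[w]. \tag{4.2}$$

*In addition, $\|c^2\Delta u_0+\sigma\nabla u_0\cdot\nabla u_1\|\le C_2(r+|\sigma|r^2)$.*

*Proof.* Every product in $F(u)$ has one factor in $D$ and the other in $H_0^1$. Hence $F(u)-f\in L^\infty(0,T;H_0^1)$ by (2.2). If $\sigma\ne0$, then (2.2) and (2.3) give $\nabla u\in C(L^\infty)\cap C^1(L^4)$ and $\nabla u_t\in C(L^4)\cap C^1(L^2)$. So, for every $\sigma$, we have $G(u)\in C^1(L^2)\cap C(L^q)$, and the product rule applies.

Next, $F(u)-F(v)=-w_{tt}+a_2w_{tt}+a_1w_t+a_0w$, where

$$a_2=1-\alpha+ku+\kappa u_t,\qquad a_1=\mu+k(u_t+v_t)+\kappa v_{tt},\qquad a_0=\eta+kv_{tt}.$$

These coefficients satisfy $\|\Delta a_2\|+\|\nabla a_1\|+\|\nabla a_0\|\lesssim\ell$. The bound on $F$ in (4.2) follows from the product estimate in (2.2). The bound in (4.1) follows from

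$$\|a_2w_{tt}+a_1w_t+a_0w\|\le\|a_2\|_\infty\|w_{tt}\|+\|a_1\|_4\|w_t\|_4+\|a_0\|_4\|w\|_4 .$$

For $G$ we have

$$
\begin{aligned}
G(u)-G(v)&=c^2\Delta w+\sigma\big(\nabla u\cdot\nabla w_t+\nabla v_t\cdot\nabla w\big),\\
(G(u)-G(v))_t&=c^2\Delta w_t+\sigma\big(\nabla u\cdot\nabla w_{tt}+\nabla(u_t+v_t)\cdot\nabla w_t+\nabla v_{tt}\cdot\nabla w\big).
\end{aligned}
$$

The linear terms are bounded directly by $N_0[w]$ or $N_1[w]$. If $\sigma\neq0$, then $q=4$, and the three brackets to be estimated are bounded by

$$
\begin{aligned}
&\|\nabla u\|_\infty\|\nabla w_t\|+\|\nabla v_t\|_4\|\nabla w\|_4&&\text{(first line, in }L^2),\\
&\|\nabla u\|_\infty\|\nabla w_t\|_4+\|\nabla v_t\|_4\|\nabla w\|_\infty&&\text{(first line, in }L^4),\\
&\|\nabla u\|_\infty\|\nabla w_{tt}\|+\|\nabla(u_t+v_t)\|_4\|\nabla w_t\|_4+\|\nabla v_{tt}\|\,\|\nabla w\|_\infty&&\text{(second line, in }L^2).
\end{aligned}
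$$

After multiplication by $|\sigma|$, the first is $\lesssim\ell N_0[w]$ and the others are $\lesssim\ell N_1[w]$, by (2.2) and (2.3). The last assertion follows from $\|\nabla u_0\|_4\|\nabla u_1\|_4\lesssim r^2$. ∎

Define

$$K=2C_1C_2,\qquad\lambda=4K(1+R),\qquad M=K\Big(r+|\sigma|r^2+\int_0^T\|\nabla f\|\,ds\Big).$$

**Theorem 4.2.** *Assume* (A₁)–(A₃) *and*

$$16K\nu MTe^{\lambda T}\le1. \tag{4.3}$$

*Then for each $\delta\in[0,\bar\delta]$, problem (2.1) has a solution $u^{(\delta)}\in W\cap X$ with*

$$N_1[u^{(\delta)}](t)\le2Me^{\lambda t},\qquad0\le t\le T. \tag{4.4}$$

*Proof.* Let

$$B=\{u\in X:\ u(0)=u_0,\ u_t(0)=u_1,\ N_1[u](t)\le2Me^{\lambda t}\text{ on }[0,T]\},$$

with the complete metric $\rho(u,v)=\sup_te^{-\lambda t}N_1[u-v](t)$. By (3.3), this set contains the solution of (3.1) with $h=0$. For $u\in B$ and $v\in B\cup\{0\}$, condition (4.3) gives

$$K\ell\le K(1+R)+4K\nu Me^{\lambda T}\le\frac\lambda4+\frac1{4T},\qquad\text{so}\qquad K\int_0^t\ell\,e^{\lambda s}\,ds\le\frac12e^{\lambda t}. \tag{4.5}$$

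For $u\in B$, let $\mathcal Tu\in W\cap X$ solve (3.1) with $h=F(u)+G(u)$. At $v=0$ we have $F(v)=f$ and $G(v)=0$. Thus (3.3), Lemma 4.1 with $v=0$, and (4.5) yield

$$N_1[\mathcal Tu](t)\le M+K\int_0^t\ell\,N_1[u]\,ds\le M+Me^{\lambda t}\le2Me^{\lambda t}.$$

So $\mathcal T$ maps $B$ into itself. For $u,v\in B$, the difference $\mathcal Tu-\mathcal Tv$ has zero initial data, and $G(u)-G(v)$ vanishes at $t=0$. By (3.3), (4.2), and (4.5),

$$N_1[\mathcal Tu-\mathcal Tv](t)\le K\int_0^t\ell\,N_1[u-v]\,ds\le\frac12e^{\lambda t}\rho(u,v).$$

Hence $\mathcal T$ is a contraction, and its fixed point is the required solution. ∎

**Remark 4.3 (The size condition).** Condition (4.3) is void for the linear equation. In general it holds for any given $T$ if $r$ and $\int_0^T\|\nabla f\|\,ds$ are small, and for any given data if $T$ is small.

## 5. The inviscid limit

One difference estimate gives both uniqueness and the rate of convergence.

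**Theorem 5.1.** *Under the assumptions of Theorem 4.2, $u^{(\delta)}$ is the only solution of (2.1) in $W$. For all $\delta,\delta'\in[0,\bar\delta]$,*

$$\sup_{0\le t\le T}N_0\big[u^{(\delta)}-u^{(\delta')}\big](t)\le3KMTe^{2\lambda T}\,|\delta-\delta'|. \tag{5.1}$$

*In particular, $\|u^{(\delta)}-u^{(0)}\|_{\mathrm E}=O(\delta)$ as $\delta\to0^+$.*

*Proof.* Let $u=u^{(\delta)}$, and let $v\in W$ be any solution of (2.1) with diffusivity $\delta'$. Then $w=u-v$ has zero initial data and satisfies

$$\tau w_{ttt}-b\Delta w_t=F(u)-F(v)+G(u)-G(v)+(\delta-\delta')\Delta v_t .$$

By (3.2) and (4.1),

$$N_0[w](t)\le K\int_0^t\big(\ell\,N_0[w]+|\delta-\delta'|\,\|\Delta v_t\|\big)\,ds,$$

where $\ell\in L^\infty(0,T)$. For $\delta'=\delta$, Gronwall's inequality gives $w=0$, which proves uniqueness.

Consequently $v=u^{(\delta')}\in B$, so (4.4) and (4.5) apply. Gronwall's inequality now gives

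$$N_0[w](t)\le2KMTe^{\lambda T}|\delta-\delta'|\;e^{(\lambda T+1)/4},$$

and (5.1) follows because $2e^{1/4}<3$. ∎

**Corollary 5.2** ([12, Theorems 3.2, 4.3, and 6.3])**.** *Assume* (A₁)*. In each of the following cases, problem (2.1) has a unique solution in $W$ for every $\delta\in[0,\bar\delta]$, and $\|u^{(\delta)}-u^{(0)}\|_{\mathrm E}=O(\delta)$.*

1. *The generalized MGT equation under* (A₃)*, for all data in $D\times D\times H_0^1$ and all $T$.*
2. *The JMGT–Westervelt equation, for data in $D\times D\times H_0^1$ with $16K^2|k|\,rTe^{4KT}\le1$.*
3. *The JMGT–Kuznetsov equation, for data in $D_4\times D\times H_0^1$, if the data are small for the given $T$, or if $T$ is small for the given data.*

*Proof.* Apply Theorems 4.2 and 5.1 and Remark 4.3. In case 2 we have $R=0$, $\lambda=4K$, and $M=Kr$. ∎

These hypotheses include those of [12]:

- In case 1, that paper assumes more, namely $1-\alpha\in W^{1,\infty}(0,T;D)$, $\mu\in L^\infty(0,T;D)$, and $f\in L^2(0,T;H_0^1)\cap L^\infty(0,T;L^2)$.
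- In case 2, our condition follows from $16K^2|k|\,r\sqrt T\,e^{(4K+1)T}\le1$. This has the form of the contractivity condition in [12, §4], whose constants are left unspecified there.
- In case 3, that paper takes data in a subspace of $H^3\times H^3\times H^2$, whose norm dominates $r$. Its solution class is contained in $W$.

In cases 1 and 2, (4.4) is also the uniform bound of [12, Proposition 3.1 and Theorem 4.1].

**Remark 5.3 (Failure of $H^3$ regularity for $\sigma\ne0$).** Theorem 6.1 of [12] also asserts that the Kuznetsov solution satisfies $u_t\in L^\infty(0,T;H^3)$. The underlying linear estimate uses that the gradient term vanishes on $\partial\Omega$. But its trace is a product of two normal derivatives, and the assertion is false in general.

To see this, take $\Omega=(0,\pi)$, $u_0=u_1=\varepsilon\sin x$, and $u_2=0$. These data satisfy the hypotheses of [12] for small $\varepsilon\neq0$. Suppose that a solution $u\in W$ had $u_t\in L^\infty(0,T;H^3)$. By compact embedding, $u$ and $u_t$ would be continuous in time with values in $C^2[0,\pi]$. The equation would give $u_{ttt}\in L^\infty(0,T;H^1)$, and $u_{ttt}$ would have zero trace because $u_{tt}$ does. Evaluating the equation at $x=0$ would yield

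$$-bu_{xxt}(0,t)-c^2u_{xx}(0,t)=\sigma u_x(0,t)\,u_{xt}(0,t).$$

Letting $t\to0$ gives $0=\sigma\varepsilon^2$, a contradiction. The convergence statement of [12] is nevertheless correct, by Corollary 5.2.

**Remark 5.4 (Higher regularity for $\sigma=0$).** For the Kuznetsov form with $\sigma=0$, the higher-order bound of [12, Theorem 6.1] does hold, by the same contraction. Let $\Delta u_0,\Delta u_1\in H_0^1$ and $u_2\in D$, and replace $N_1[u]$ by

$$N_1[(-\Delta)^{1/2}u]=\|\Delta u_{tt}\|+\|\nabla\Delta u_t\|+\|\nabla\Delta u\|.$$

Proposition 3.1(ii), applied to $(-\Delta)^{1/2}y$, gives the corresponding linear estimate. The corresponding form of (4.2) holds because $F(u)=-u_{tt}+\kappa u_tu_{tt}$, $G(u)=c^2\Delta u$, and $D$ is an algebra. The proof of Theorem 4.2 then applies with $r$ measured in the new norm, and the equation bounds $\|\nabla u_{ttt}\|$.

## Discussion and outlook

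The diffusivity enters the argument only through the wave speed $\sqrt{b/\tau}$, a role already pointed out in [12, §3]. Because this speed stays in a compact subset of $(0,\infty)$, uniformity in $\delta$ is automatic, and the three equations differ only in the products estimated in Lemma 4.1. As by-products, the Kuznetsov case needs one derivative less of $u_1$ and $u_2$, and the rate holds also for $\|\Delta(u^{(\delta)}-u^{(0)})\|$.

The method uses no dissipation. Its constants therefore grow with $T$ and degenerate as $\tau\to0^+$, so long-time behavior and joint limits in $\delta$ and $\tau$ require other arguments.
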